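\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\eul}{\mathrm e}
\newcommand{\diff}{\,\mathrm d}

\title{Conflict-free matchings without codegree conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The conflict-free matching theorems of Glock, Joos, Kim, K\"uhn and Lichev and of Delcourt and Postle require uniform bounds on the degrees and on four kinds of codegrees. We show that, for the existence of an almost optimal conflict-free matching, all four codegree conditions can be replaced by one averaged condition: the conflicts and the intersecting pairs of edges should form few triangles. Our theorem applies to non-uniform fractional matchings and allows a logarithmic average conflict degree, which is best possible up to a constant factor. Its proof is short and uses no concentration inequality. As an application, we construct approximate Steiner triple systems of order~$m$ with at most~$m^{3-c}$ grids.
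\end{abstract}

\maketitle

\section{Introduction}

R\"odl's solution~\cite{Rodl} of the Erd\H os--Hanani problem led Frankl and R\"odl~\cite{FR} and Pippenger (see~\cite{PS}) to a general principle: regular hypergraphs with small codegrees have almost-perfect matchings. Kahn~\cite{Kahn} extended this by showing that a fractional matching with small codegrees can be rounded to a matching of almost the same size.

Often the matching has to avoid certain patterns. The motivating example is Erd\H os's conjecture on Steiner triple systems of large girth, which was proved approximately in~\cite{BW,GKLO} and exactly in~\cite{KSSS}. A general theory was developed by Glock, Joos, Kim, K\"uhn and Lichev~\cite{GJKKL} and independently by Delcourt and Postle~\cite{DP}. It has many applications, among them the existence of high-girth designs~\cite{DPgirth}.

A \emph{conflict system} for a hypergraph~$\cH$ is a family~$\cC$ of matchings in~$\cH$ of size at least~$2$, called \emph{conflicts}. A matching is \emph{$\cC$-free} if it contains no conflict. We regard~$\cC$ as a hypergraph on the edges of~$\cH$, write~$\cC^{(j)}$ for the conflicts of size~$j$ and use~$\Delta_i$ for the maximum degree of an~$i$-set. For a~$k$-uniform~$\cH$ and conflicts of size at most~$\ell$, consider the following conditions.
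\begin{enumerate}
\item[(C1)] $\Delta_1(\cH)\le d$, and $\Delta_1(\cC^{(j)})\le\Gamma d^{j-1}$ for all~$j$;
\item[(C2)] $\Delta_2(\cH)\le\alpha d$;
\item[(C3)] $\Delta_i(\cC^{(j)})\le\alpha d^{j-i}$ whenever $2\le i<j$;
\item[(C4)] for every edge~$e$ and vertex~$v$, at most~$\alpha d$ neighbours of~$e$ in~$\cC^{(2)}$ contain~$v$;
\item[(C5)] two disjoint edges have at most~$\alpha d$ common neighbours in~$\cC^{(2)}$.
\end{enumerate}
The theorems in~\cite{DP,GJKKL} give a~$\cC$-free matching of size~$(1-o(1))|\cH|/d$ under conditions of this form, where~$\alpha$ is a fixed negative power of~$d$ and~$\Gamma$ is at most a small multiple of~$\log d$. It is shown in~\cite{GJKKL} that none of the conditions on~$\cC$ can simply be deleted.

For independent sets, however, it has long been known that one can do without codegree conditions as long as triangles are absent or rare. For graphs see~\cite{AKS,AKSu}, and for triangle-free hypergraphs see~\cite{CM,LP}. We prove that the same holds for conflict-free matchings. In fact, one triangle count replaces all of (C2)--(C5), including Pippenger's condition on~$\cH$ itself.

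\begin{definition}
An \emph{obstruction} is a conflict or a pair of distinct intersecting edges of~$\cH$. A \emph{triangle} is a set $\{(e_1,B_1),(e_2,B_2),(e_3,B_3)\}$, where the \emph{corners}~$e_i$ are edges of~$\cH$, the \emph{sides}~$B_j$ are obstructions, and
\[
e_i\in B_j\quad\text{if and only if}\quad i\ne j.
\]
Its \emph{support} is $B_1\cup B_2\cup B_3$. It is \emph{trivial} if $e_1\cap e_2=e_1\cap e_3=e_2\cap e_3\ne\emptyset$.
\end{definition}

A \emph{fractional matching} is a function $w\colon\cH\to(0,1]$ with $\sum_{e\ni v}w(e)\le1$ for every vertex~$v$. Its size is $\|w\|:=\sum_e w(e)$. The \emph{weight} of a set~$S$ of edges is $w^S:=\prod_{e\in S}w(e)$, and the weight of a triangle is the weight of its support.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $\ell\ge2$, $\Gamma\ge0$ and $0<\tau\le\eul^{-3}$. Let~$\cH$ be a hypergraph with edges of size at most~$k$, let~$\cC$ be a conflict system with conflicts of size at most~$\ell$ and let~$w$ be a fractional matching with $w(e)\le\tau$ for all~$e\in\cH$. Suppose that
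\begin{itemize}
\item the conflicts have total weight at most~$\Gamma\|w\|$;
\item the non-trivial triangles have total weight at most~$\tau\|w\|$.
\end{itemize}
Then~$\cH$ has a~$\cC$-free matching of size at least
\[
\Bigl(1-20\ell\,\frac{k\log\log(1/\tau)+\ell\Gamma}{\log(1/\tau)}\Bigr)\|w\|.
\]
\end{theorem}

Thus, for fixed~$k$ and~$\ell$, we obtain a matching of size~$(1-o(1))\|w\|$ whenever $\tau\to0$ and $\Gamma=o(\log(1/\tau))$. Both displayed hypotheses are first moment conditions. There is no regularity assumption and no restriction on the number of vertices. The next lemma shows that the hypotheses are weaker than the known ones.

\begin{lemma}\label{lem:codegrees}
Suppose \textup{(C1)--(C5)} hold with $\Gamma\ge1\ge\alpha$, and let $w\equiv1/d$. Then the non-trivial triangles have total weight $O_{k,\ell}(\alpha\Gamma^2)\|w\|$.
\end{lemma}

The converse fails badly. Suppose~$\cH$ has maximum degree~$d$ and satisfies (C2), and let~$w\equiv 1/d$. Partition~$\cH$ into matchings and place on each of them an arbitrary conflict system without triangles, such as a union of disjoint copies of~$K_{d,d}$. Then no triangle has two conflicts as sides, and (C2) shows that the non-trivial triangles have weight $O_{k,\ell}(\alpha(1+\Gamma))\|w\|$. So Theorem~\ref{thm:main} applies regardless of the codegrees and common neighbourhoods in~$\cC$.

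This generality has a price. Where the theorems of~\cite{DP,GJKKL} apply, they give a polynomially small leftover, as well as test functions~\cite{GJKKL} and colourings~\cite{DP}. Our leftover is only logarithmically small, and we do not recover these additional features.

\subsection{Proof overview}

We run a weighted greedy process in continuous time. Every available edge is selected at a rate equal to its current weight. While an edge remains available, its weight grows at exactly the rate at which it risks being blocked, so the weight is a martingale. We discard edges that become too heavy, or that contain a vertex carrying too much weight. The task is then to show that little weight is discarded.

Without codegree conditions, the weights need not follow any deterministic trajectory, and we make no attempt to track them. Instead we use a chain of two identities. The entropy of the weights grows at a rate given by the weight of the pairs that block each other. The weight of a conflict in turn grows only when a single edge can block two of its members, and this requires a triangle. Triangles also govern the variance of the weight at a vertex.

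Controlling martingale weights by entropy is an idea of Johansson~\cite{J}. The closest earlier arguments we know are the constructions of random independent sets by Martinsson and Steiner~\cite{MS}, by Dhawan~\cite{Dh} and, for triangle-free hypergraphs, in~\cite{TF}. Martingale weights were used for matchings in graphs by Blikstad, Svensson, Vintan and Wajc~\cite{BSVW}. The point here is that one process handles both the conflicts and the large cliques formed by the edges at a vertex, without losing a constant factor.

\subsection{Applications}

If~$\cH$ consists of disjoint singletons, Theorem~\ref{thm:main} is a lower bound for the independence number of a hypergraph with few triangles and arbitrary codegrees. If~$\cC$ is the girth conflict system, for which (C1)--(C5) are verified in~\cite{GJKKL}, it gives a short proof that approximate Steiner systems of large girth exist.

Our last application uses highly non-uniform weights. A \emph{grid} consists of the three rows and three columns of a~$3\times3$ array of distinct points. F\"uredi and Ruszink\'o~\cite{FuRu} conjectured that there are grid-free partial Steiner triple systems of order~$m$ with~$(1-o(1))m^2/6$ triples. Gishboliner and Shapira~\cite{GS} obtained~$(1-o(1))m^2/16$ triples, and Solymosi improved the constant to~$1/12$ (see~\cite{KSW}). The conjecture is outside the range of the known conflict-free matching theorems, since a random set of~$m^2/6$ triples has~$\Theta(m^3)$ grids. We do not prove it, but we obtain a power saving at full density.

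\begin{theorem}\label{thm:grids}
There is~$c>0$ such that for all large~$m$, some partial Steiner triple system of order~$m$ has~$(1-o(1))m^2/6$ triples and at most~$m^{3-c}$ grids.
\end{theorem}

\subsection{Optimality of the conditions}

The triangle condition cannot be dropped. If $w\equiv1/d$ and~$\cC$ is a graph formed by disjoint cliques of order~$2d$ that cover all edges of~$\cH$, then we may take~$\Gamma=1$, but every~$\cC$-free set has size at most~$\|w\|/2$. The range of~$\Gamma$ is optimal up to a constant factor. Indeed, the random conflict systems in~\cite[Subsection~1.3]{GJKKL} have $\Gamma=O(\log d)$ and polynomially small codegrees, yet no~$\cC$-free matching covers more than half of the vertices. By Lemma~\ref{lem:codegrees}, they satisfy our hypotheses with $\Gamma=O(\log(1/\tau))$ if~$\cH$ also has polynomially small codegrees.

\section{Notation}

Hypergraphs are finite, have non-empty edges and are identified with their edge sets. We abbreviate~$S\cup\{e\}$ and~$S\setminus\{e\}$ to~$S+e$ and~$S-e$. For any function~$W$ on the edges, we put $W^S:=\prod_{e\in S}W(e)$. The indicator of a statement~$\varphi$ is~$\ind[\varphi]$. Logarithms are natural unless a base is shown.

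\section{A local version of the main theorem}\label{sec:local}

We prove a stronger statement, in which the guarantee for an edge depends only on nearby conflicts and triangles. Let~$\cH$ be a hypergraph, let~$\cC$ be a conflict system with conflicts of size at most~$\ell$, where~$\ell\ge2$, and let~$w$ be a fractional matching. Put $\omega:=\max_e w(e)$. For an edge~$f$ and a vertex~$v$, let
\begin{itemize}
\item $w(f)\Gamma(f)$ be the total weight of the conflicts containing~$f$;
\item $w(f)\tau(f)$ be the total weight of the non-trivial triangles whose support contains~$f$;
\item $\sigma(v)$ be the total weight of the triangles in which exactly two corners contain~$v$.
\end{itemize}
The triangles counted by~$\sigma(v)$ are all non-trivial. We collect the error terms in
\[
\rho(f):=\omega\Gamma(f)+\tau(f)+\sum_{v\in f}\bigl(\omega+\sigma(v)\bigr).
\]

\begin{theorem}\label{thm:local}
For all $L\ge\eul$ and $\mu\in(0,1)$, there is a random~$\cC$-free matching~$\cM$ such that every~$f\in\cH$ satisfies
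\[
1-2\mu-\frac{|f|\log(1/\mu)+\Gamma(f)}{\log L}-\frac{(2L)^{3\ell}}{\mu^2}\rho(f)
\le\frac{\bP[f\in\cM]}{w(f)}\le1.
\]
Moreover, $\bP[S\subseteq\cM]\le L^{|S|}w^S$ for all~$S\subseteq\cH$.
\end{theorem}

We keep this setting throughout Sections~\ref{sec:process} and~\ref{sec:bounds}.

\section{Constructing the matching}\label{sec:process}

\subsection{The process}

The process runs for times $0\le t\le T:=1-\mu$. Its state consists of a set~$\cM_t\subseteq\cH$ and weights~$W_t(e)\ge0$. We omit~$t$ when it is clear. Initially,
\[
\cM_0=\emptyset\qquad\text{and}\qquad W_0(e)=(1-\mu)w(e).
\]
An edge is \emph{available} if its weight is positive. For available edges~$e$ and~$g$, we say that~$g$ \emph{blocks}~$e$ if~$g=e$ or if some obstruction~$B$ satisfies $B\setminus\cM=\{e,g\}$. Let
\[
R(e):=\sum_{g\text{ blocks }e}W(g)\qquad\text{and}\qquad S_v:=\sum_{e\ni v}W(e).
\]
Unavailable edges neither block nor are blocked. The state changes by three rules.

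\begin{description}
\item[Growth] Between the events below, $\frac{\mathrm d}{\mathrm dt}W(e)=W(e)R(e)$ for all~$e$.
\item[Selection] Each available edge~$g$ is selected at rate~$W(g)$. When this happens, all edges blocked by~$g$ get weight~$0$, and then~$g$ is added to~$\cM$.
\item[Discarding] If~$W(e)$ reaches~$Lw(e)$, then~$e$ becomes \emph{heavy} and is discarded. If~$(1-t)S_v$ reaches~$1$, then~$v$ becomes \emph{overloaded} and all available edges containing~$v$ are discarded. Discarded edges get weight~$0$.
\end{description}

Every selection or discarding reduces the number of available edges, and at all times
\begin{equation}\label{eq:caps}
W(e)\le Lw(e)\qquad\text{and}\qquad S_v\le\frac1{1-t}.
\end{equation}
So there are at most~$|\cH|$ events, the differential equation has no blow-up, and the process is well defined.

If~$e$ is available, then~$e\notin\cM$ and~$\cM+e$ contains no obstruction. Indeed, suppose this holds just before~$g$ is selected. An obstruction inside~$\cM+g+e$ must then contain both~$e$ and~$g$, so~$g$ blocks~$e$. Hence~$\cM_t$ is always a~$\cC$-free matching.

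\subsection{Expected changes}

Let~$F=F(t,\cM,W)$ be continuously differentiable in~$(t,W)$. Its \emph{drift} is
\[
\cD F:=\frac{\partial F}{\partial t}+\sum_e W(e)R(e)\frac{\partial F}{\partial W(e)}+\sum_g W(g)\bigl(F^{g}-F\bigr),
\]
where~$F^g$ is the value of~$F$ after selecting~$g$. All functions we use are non-negative and do not increase when edges are discarded. Let~$J_t(F)\ge0$ be the total decrease of~$F$ caused by discarding up to time~$t$. The number of selections of~$g$ up to time~$t$ has compensator~$\int_0^tW_s(g)\diff s$, and all quantities involved are bounded. Adding up the changes due to the three rules therefore gives
\begin{equation}\label{eq:drift}
\bE[F_t]+\bE[J_t(F)]=F_0+\int_0^t\bE[\cD F_s]\diff s.
\end{equation}
This identity is our only probabilistic tool. We first deduce a crude bound, which we use for the error terms.

\begin{lemma}\label{lem:crude}
If $A\subseteq U\subseteq\cH$ and~$t\le T$, then $\bE\bigl[W_t^A\,\ind[U\setminus A\subseteq\cM_t]\bigr]\le L^{|U|}w^U$.
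\end{lemma}

\begin{proof}
The drift of~$\ind[S\subseteq\cM]$ is $\sum_{e\in S}W(e)\ind[S-e\subseteq\cM]$. By~\eqref{eq:caps}, \eqref{eq:drift} and induction on~$|S|$, we get $\bP[S\subseteq\cM_t]\le(Lt)^{|S|}w^S$. Now take~$S=U\setminus A$ and use $W_t^A\le L^{|A|}w^A$.
\end{proof}

\section{Bounding the discarded weight}\label{sec:bounds}

\subsection{Conflicts}

The following lemma is the key estimate. Its main term carries no factor depending on~$L$. For~$C\in\cC$, let~$\Theta(C)$ be the total weight of the triangles that have~$C$ as a side.

\begin{lemma}\label{lem:conflict}
For all $C\in\cC$ and~$f\in C$,
\[
\int_0^T\sum_{g\in C-f}\bE\bigl[W_t(f)W_t(g)\ind[C-f-g\subseteq\cM_t]\bigr]\diff t
\le w^C+2^\ell L^{3\ell}\bigl(\ell^3\omega w^C+\Theta(C)\bigr).
\]
\end{lemma}

\begin{proof}
In this proof,~$A$ ranges over the sets with $f\in A\subseteq C$. Put
\[
P_A:=W^A\,\ind[C\setminus A\subseteq\cM]\qquad\text{and}\qquad
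\Phi:=\sum_A(T-t)^{|A|-1}P_A.
\]
The quantity to be bounded is $\int_0^T\sum_{|A|=2}\bE[P_A]\diff t$.

Let~$R(A)$ be the sum of~$W(g)$ over the edges~$g$ that block at least one edge of~$A$. Growth contributes $P_A\sum_{e\in A}R(e)$ to the drift of~$P_A$, and~$P_A$ drops to~$0$ at rate~$R(A)$. An upward jump can only come from selecting an edge~$b\in C\setminus A$ that blocks no edge of~$A$. Thus
\[
\cD P_A=P_A\Bigl(\sum_{e\in A}R(e)-R(A)\Bigr)+\sum_{b\in C\setminus A}P_{A+b}\,\ind[b\text{ blocks no edge of }A].
\]
Let~$Q(e,e')$ be the sum of~$W(g)$ over the edges~$g$ that block both~$e$ and~$e'$. By Bonferroni's inequality, the expression in parentheses is at most $\sum_{\{e,e'\}\subseteq A}Q(e,e')$, where the sum is over pairs of distinct edges.

If~$A=\{f\}$, the last sum in the formula for~$\cD P_A$ vanishes, because~$P_{\{f,b\}}>0$ implies that~$b$ blocks~$f$. For~$|A|\ge2$, we bound the indicators by~$1$. These upward jumps then contribute at most
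\[
\sum_{|A|\ge3}(|A|-1)(T-t)^{|A|-2}P_A
\]
to~$\cD\Phi$. On the other hand, $\partial\Phi/\partial t$ is minus the same sum taken over~$|A|\ge2$. Hence
\[
\cD\Phi\le-\sum_{|A|=2}P_A+E,\qquad\text{where}\quad E:=\sum_A\sum_{\{e,e'\}\subseteq A}P_A\,Q(e,e').
\]
Since $\Phi\ge0$ and~$\Phi_0\le w^C$, identity~\eqref{eq:drift} yields
\[
\int_0^T\sum_{|A|=2}\bE[P_A]\diff t\le w^C+\int_0^T\bE[E]\diff t.
\]

It remains to bound~$\bE[E]$. The edges~$g\in C$ contribute at most~$\ell L\omega$ to each~$Q(e,e')$. By Lemma~\ref{lem:crude}, they contribute at most $2^\ell\ell^3L^{\ell+1}\omega w^C$ to~$\bE[E]$.

Now suppose~$g\notin C$ blocks both~$e$ and~$e'$. Then there are obstructions~$B,B'$ with $B\setminus\cM=\{e,g\}$ and $B'\setminus\cM=\{e',g\}$. As $e,e'\notin\cM$, we have~$e'\notin B$ and~$e\notin B'$. So $\{(g,C),(e',B),(e,B')\}$ is a triangle. If~$U$ is its support, then $U\setminus(A+g)\subseteq\cM$ whenever~$P_A>0$. The corresponding term of~$E$ is therefore at most $W^{A+g}\ind[U\setminus(A+g)\subseteq\cM]$, which has expectation at most~$L^{3\ell}w^U$ by Lemma~\ref{lem:crude}. A triangle with side~$C$ determines~$g$ and~$\{e,e'\}$, and there are at most~$2^\ell$ choices for~$A$. So these terms contribute at most~$2^\ell L^{3\ell}\Theta(C)$.
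\end{proof}

\subsection{Heavy edges}

\begin{lemma}\label{lem:heavy}
For all~$f\in\cH$,
\[
L\,\bP[f\text{ becomes heavy}]\le\frac{|f|\log(1/\mu)+\Gamma(f)}{\log L}+(2L)^{3\ell}\bigl(\omega\Gamma(f)+\tau(f)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\phi(x):=x\log(x/W_0(f))$ for~$x\ge W_0(f)$ and~$\phi(0):=0$. The weight~$W(f)$ never lies strictly between~$0$ and~$W_0(f)$. So we may extend~$\phi$ smoothly to that interval, and $F:=\phi(W(f))$ is non-negative with~$F_0=0$. Its drift is
\[
\cD F=W(f)R(f)\phi'(W(f))-R(f)\phi(W(f))=W(f)R(f).
\]
If~$f$ becomes heavy, then $J_T(F)\ge Lw(f)\log L$. Hence~\eqref{eq:drift} gives
\begin{equation}\label{eq:entropy}
Lw(f)\log L\cdot\bP[f\text{ becomes heavy}]\le\int_0^T\bE[W_t(f)R_t(f)]\diff t.
\end{equation}
By the definition of blocking,
\[
R(f)\le\sum_{v\in f}S_v+\sum_{C\in\cC\colon f\in C}\;\sum_{g\in C-f}W(g)\ind[C-f-g\subseteq\cM].
\]
The drift of~$W(f)$ is~$0$, so $\bE[W_t(f)]\le w(f)$. By~\eqref{eq:caps}, the first sum thus contributes at most
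\[
w(f)|f|\int_0^T\frac{\mathrm dt}{1-t}=w(f)|f|\log(1/\mu)
\]
to the right side of~\eqref{eq:entropy}.

For the second sum we apply Lemma~\ref{lem:conflict}. A triangle with a conflict as a side has two disjoint corners, so it is non-trivial. Therefore $\sum_{C\ni f}\Theta(C)\le3w(f)\tau(f)$. As $\max\{3,\ell^3\}\le4^\ell$, the second sum contributes at most
\[
w(f)\Gamma(f)+(2L)^{3\ell}w(f)\bigl(\omega\Gamma(f)+\tau(f)\bigr).
\]
To finish, divide by~$w(f)\log L$ and use~$\log L\ge1$.
\end{proof}

\subsection{Overloaded vertices}

\begin{lemma}\label{lem:vertex}
For every vertex~$v$,
\[
L\,\bP[v\text{ becomes overloaded}]\le\frac{(2L)^{3\ell}}{\mu^2}\bigl(\omega+\sigma(v)\bigr).
\]
\end{lemma}

\begin{proof}
Put $Y:=(1-t)S_v$ and $\psi(y):=\max\{y-1+\mu,0\}^2$. Then $\psi'\ge0$ and $\psi(Y_0)=0$, and for all~$x$ and~$y$,
\begin{equation}\label{eq:taylor}
\psi(y-x)\le\psi(y)-x\psi'(y)+x^2.
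\end{equation}
Let~$D(g)$ be the sum of~$W(e)$ over the edges~$e\ni v$ blocked by~$g$. If~$g$ is available and contains~$v$, then~$D(g)=S_v$. So between events,
\[
\frac{\mathrm dY}{\mathrm dt}=-S_v+(1-t)\sum_gW(g)D(g)=S_v(Y-1)+(1-t)\sum_{g\not\ni v}W(g)D(g).
\]
The term~$S_v(Y-1)$ is at most~$0$ by~\eqref{eq:caps}. Selecting an edge~$g\ni v$ does not increase~$\psi(Y)$, and selecting an edge~$g\not\ni v$ reduces~$Y$ by~$(1-t)D(g)$. When we apply~\eqref{eq:taylor}, the linear terms cancel, and we obtain
\[
\cD\psi(Y)\le\sum_{g\not\ni v}W(g)D(g)^2.
\]
If~$v$ becomes overloaded, then~$\psi(Y)$ drops from~$\mu^2$ to~$0$. Hence~\eqref{eq:drift} gives
\[
\mu^2\,\bP[v\text{ becomes overloaded}]\le\int_0^T\bE\Bigl[\sum_{g\not\ni v}W(g)D(g)^2\Bigr]\diff t.
\]

Expand~$D(g)^2$ as a sum over ordered pairs~$(e,e')$ of edges containing~$v$. The terms with~$e=e'$ add up to at most $\sum_{e\ni v}W(e)^2R(e)$. While~$e$ is available,~$W(e)^2R(e)$ is the derivative of~$W(e)^2/2$. So the integral of these terms is at most $\sum_{e\ni v}L^2w(e)^2\le L^2\omega$.

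For a term with~$e\ne e'$, there are obstructions~$B,B'$ with $B\setminus\cM=\{e,g\}$ and $B'\setminus\cM=\{e',g\}$. Together with~$\{e,e'\}$, they are the sides of a triangle with corners~$e,e',g$, exactly two of which contain~$v$. If~$U$ is its support, the term is at most
\[
W(e)W(e')W(g)\,\ind[U\setminus\{e,e',g\}\subseteq\cM].
\]
Each triangle arises from two ordered pairs and~$|U|\le2\ell$. By Lemma~\ref{lem:crude}, these terms contribute at most~$2L^{2\ell}\sigma(v)$. The lemma follows.
\end{proof}

\section{Proofs of the matching theorems}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let~$\cM:=\cM_T$. The bound on~$\bP[S\subseteq\cM]$ is the case~$A=\emptyset$ of Lemma~\ref{lem:crude}. Applying~\eqref{eq:drift} to~$\ind[f\in\cM]$ and to~$W(f)$, we get
\[
\bP[f\in\cM]=\int_0^T\bE[W_t(f)]\diff t=\int_0^T\bigl((1-\mu)w(f)-\bE[J_t(W(f))]\bigr)\diff t.
\]
This gives the upper bound. An edge is discarded at most once, and $W(f)\le Lw(f)$ at that moment. Therefore
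\[
\frac{\bP[f\in\cM]}{w(f)}\ge(1-\mu)^2-L\,\bP[f\text{ becomes heavy}]-\sum_{v\in f}L\,\bP[v\text{ becomes overloaded}].
\]
Lemmas~\ref{lem:heavy} and~\ref{lem:vertex} now give the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda:=\log(1/\tau)\ge3$ and $\eps:=\ell(k\log\lambda+\ell\Gamma)/\lambda$. We may assume that~$\eps\le1/20$. Then $\lambda\ge20k\ell\ge40$ and $\ell\Gamma+3\ell+4k\le\lambda$. Apply Theorem~\ref{thm:local} with
\[
\mu:=1/\lambda\qquad\text{and}\qquad L:=\exp\bigl(\lambda/(10\ell)\bigr)\ge\eul^2.
\]
We have $\sum_fw(f)\Gamma(f)\le\ell\Gamma\|w\|$. The support of a triangle has at most~$3\ell$ edges and its corners cover at most~$3k$ vertices. Since~$w$ is a fractional matching, it follows that
\[
\sum_fw(f)\tau(f)\le3\ell\tau\|w\|\qquad\text{and}\qquad
\sum_fw(f)\sum_{v\in f}\sigma(v)\le\sum_v\sigma(v)\le3k\tau\|w\|.
\]
With~$\omega\le\tau$, this gives
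\[
\sum_fw(f)\rho(f)\le(\ell\Gamma+3\ell+4k)\tau\|w\|\le\lambda\eul^{-\lambda}\|w\|.
\]
Also $(2L)^{3\ell}\le L^{5\ell}=\eul^{\lambda/2}$. Summing the bound in Theorem~\ref{thm:local} over all edges, we obtain
\[
\frac{\bE[|\cM|]}{\|w\|}\ge1-\frac2\lambda-10\eps-\lambda^3\eul^{-\lambda/2}\ge1-10\eps-\frac3\lambda\ge1-20\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:codegrees}]
Implicit constants depend on~$k$ and~$\ell$. We reveal the sides of a triangle one at a time, with a factor~$1/d$ for each new edge. By (C1), the choices for the first side have total weight~$O(\Gamma)\|w\|$. Let~$S$ be the set of edges revealed so far. The sum of~$w^{B\setminus S}$ over obstructions~$B$ is
\begin{itemize}
\item $O(\Gamma)$ for those with~$|B\cap S|=1$, by (C1);
\item $O(\alpha)$ for those with~$|B\cap S|\ge2$ and~$B\not\subseteq S$, by (C3);
\item $O(1)$ for those with~$B\subseteq S$.
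\end{itemize}

If some side contains an edge that lies in no other side, we reveal that side last. These triangles have weight~$O(\alpha\Gamma^2)\|w\|$. In the other triangles, each side lies in the union of the other two. If two sides share at least two edges, we reveal them first. Neither contains the other, so these triangles have weight~$O(\alpha\Gamma)\|w\|$.

In each remaining triangle, all sides are pairs. It suffices to find a corner with only~$O(\alpha d)$ choices once the opposite side is known. If all three sides are conflicts, any corner works by (C5). If exactly one or two sides are conflicts, some corner lies in both a conflict and an intersecting pair, and we use (C4). If no side is a conflict, then by non-triviality we can label the corners so that some vertex~$v$ lies in $(e_1\cap e_2)\setminus e_3$. Then~$e_1$ contains~$v\in e_2$ and a different vertex of~$e_3$, and we use (C2).
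\end{proof}

\section{Steiner triple systems with few grids}

For a finite set~$\Omega$ and a symmetric function $K\colon\Omega^3\to\mathbb R$, define
\[
\Lambda(K):=\bE\Bigl[\prod_{i=1}^3K(x_{i1},x_{i2},x_{i3})\prod_{j=1}^3K(x_{1j},x_{2j},x_{3j})\Bigr],
\]
where the nine~$x_{ij}$ are independent and uniform in~$\Omega$. Conlon, Lee and Versteegen~\cite{CLV} showed that the grid fails the hypergraph analogue of Sidorenko's conjecture. We need an example with uniform pair marginals, and we give an explicit one. We then amplify it by tensor powers, following Conlon, Lee and Sidorenko~\cite{CLS}.

\begin{lemma}\label{lem:kernel}
There are a set~$\Omega$ of size~$2^{70}$ and a symmetric function $K\colon\Omega^3\to[1/2,3/2]$ such that $\bE_z[K(x,y,z)]=1$ for all~$x,y\in\Omega$ and $\Lambda(K)<1$.
\end{lemma}

\begin{proof}
Let $X:=\bigl(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\bigr)$ and $Z:=\bigl(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\bigr)$. For $1\le i\le6$, put
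\[
\gamma_i:=Z^{\otimes(i-1)}\otimes X\otimes I^{\otimes(6-i)}.
\]
These symmetric~$64\times64$ matrices square to the identity and anticommute in pairs. So~$(\gamma_i\gamma_j\gamma_k)^2$ is~$-I$ if~$i,j,k$ are distinct and~$I$ otherwise.

Let~$N$ be the disjoint union of~$N_1:=\{1,\ldots,6\}$ and the set~$N_2$ of the~$64$ row indices. Define a symmetric function~$G$ on~$N^3$ by $G(i,a,b):=\gamma_i(a,b)$ for~$i\in N_1$ and~$a,b\in N_2$, and let~$G$ vanish unless exactly one argument is in~$N_1$. Put $\Omega:=\{-1,1\}^N$ and
\[
u(x,y,z):=\eta\sum_{p,q,r\in N}G(p,q,r)x_py_qz_r,
\]
where~$\eta>0$ is small enough that~$|u|\le1/2$. The average of~$u$ over any one argument is~$0$. We take~$K:=1+u$. Every non-empty proper subfamily of the grid covers some point exactly once, so expanding the product gives $\Lambda(K)=1+\Lambda(u)$.

View the six triples of the grid as the vertices of~$K_{3,3}$ and the nine points as its edges. As $\bE[x_px_q]=\ind[p=q]$, the number~$\eta^{-6}\Lambda(u)$ is the sum, over all labellings of these edges by~$N$, of the product of the values of~$G$ at the six vertices. In a non-zero term, the edges labelled by~$N_1$ form one of the six perfect matchings. The other edges form a~$6$-cycle, whose opposite vertices are joined by the matching. Hence
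\[
\eta^{-6}\Lambda(u)=6\sum_{i,j,k\in N_1}\operatorname{tr}\bigl((\gamma_i\gamma_j\gamma_k)^2\bigr)=6\cdot64\cdot(96-120)<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
Take~$\Omega$ and~$K$ from Lemma~\ref{lem:kernel} and let $h:=\lfloor(\log_2m)/140\rfloor$, so that $|\Omega|^h\le\sqrt m$. We use only~$n$ of the points, where~$n$ is the largest multiple of~$|\Omega|^h$ not exceeding~$m$. Give each point~$x$ a type $(x^1,\ldots,x^h)\in\Omega^h$, using all types equally often.

Let~$\cH$ have the pairs of points as vertices and, for each triple of points, an edge consisting of its three pairs. Matchings in~$\cH$ are partial Steiner triple systems. Put
\[
w(xyz):=\frac1n\prod_{i=1}^hK(x^i,y^i,z^i).
\]
The right side is at most $2^h/n\le n^{-0.9}$, and its sum over all~$n$ points~$z$ is~$1$. Omitting $z\in\{x,y\}$, we see that~$w$ is a fractional matching with $\|w\|=(1-o(1))m^2/6$.

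We take~$\cC:=\emptyset$ and~$\ell:=2$. A non-trivial triangle corresponds to three triples on four points. So $\tau(f)\le3n\omega^2$ and $\sigma(v)\le n^2\omega^3$, and thus $\rho(f)=O(n^{-0.7})$ for all~$f$. Theorem~\ref{thm:local} with $L:=\log m$ and $\mu:=1/\log L$ yields a random partial Steiner triple system~$\cM$ with $\bE[|\cM|]=(1-o(1))m^2/6$. Since~$|\cM|\le m^2/6$ always holds, we have $|\cM|=(1-o(1))m^2/6$ with high probability.

By the last assertion of Theorem~\ref{thm:local}, summed over all placements of the nine points, the expected number of grids in~$\cM$ is at most
\[
L^6\,n^{-6}\,n^9\Lambda(K)^h\le m^{3-2c}
\]
for a constant~$c>0$ and all large~$m$. By Markov's inequality,~$\cM$ has at most~$m^{3-c}$ grids with high probability.
\end{proof}

\section{Concluding remarks}

We have shown that a fractional matching with small weights can be rounded to a conflict-free matching as soon as conflicts and triangles are sparse on average. Three problems remain out of reach of our argument.

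\begin{itemize}
\item Suppose~$\Gamma(f)$ is bounded for every edge~$f$. Can the leftover in Theorem~\ref{thm:main} be improved to a fixed power of~$\tau$? The logarithm comes from the entropy estimate~\eqref{eq:entropy}.
\item The conjecture of F\"uredi and Ruszink\'o remains open. By deleting one triple from each grid, it would follow from Theorem~\ref{thm:grids} with any~$c>1$. The constant we obtain is very small.
\item It is asked in~\cite{GJKKL} how large the girth of an approximate Steiner system on~$m$ points can be. Our theorem does not improve the order of the lower bound $\log\log m/\log\log\log m$ given there, because it still requires the average conflict degree to be at most logarithmic.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AKS} M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi, \emph{A note on Ramsey numbers}, J. Combin. Theory Ser. A \textbf{29} (1980), 354--360.

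\bibitem{AKSu} N.~Alon, M.~Krivelevich and B.~Sudakov, \emph{Coloring graphs with sparse neighborhoods}, J. Combin. Theory Ser. B \textbf{77} (1999), 73--82.

\bibitem{BSVW} J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc, \emph{Online edge coloring is (nearly) as easy as offline}, Proceedings of STOC 2024.

\bibitem{BW} T.~Bohman and L.~Warnke, \emph{Large girth approximate Steiner triple systems}, J. Lond. Math. Soc. \textbf{100} (2019), 895--913.

\bibitem{CLS} D.~Conlon, J.~Lee and A.~Sidorenko, \emph{Extremal numbers and Sidorenko's conjecture}, Int. Math. Res. Not. (2024).

\bibitem{CLV} D.~Conlon, J.~Lee and L.~Versteegen, \emph{Around the positive graph conjecture}, preprint (2024).

\bibitem{CM} J.~Cooper and D.~Mubayi, \emph{List coloring triangle-free hypergraphs}, Random Structures Algorithms \textbf{47} (2015), 487--519.

\bibitem{DP} M.~Delcourt and L.~Postle, \emph{Finding an almost perfect matching in a hypergraph avoiding forbidden submatchings}, arXiv:2204.08981.

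\bibitem{DPgirth} M.~Delcourt and L.~Postle, \emph{Proof of the high girth existence conjecture via refined absorption}, preprint (2024).

\bibitem{Dh} A.~Dhawan, \emph{Fractional coloring via entropy}, arXiv:2603.17730.

\bibitem{FR} P.~Frankl and V.~R\"odl, \emph{Near perfect coverings in graphs and hypergraphs}, European J. Combin. \textbf{6} (1985), 317--326.

\bibitem{FuRu} Z.~F\"uredi and M.~Ruszink\'o, \emph{Uniform hypergraphs containing no grids}, Adv. Math. \textbf{240} (2013), 302--324.

\bibitem{GS} L.~Gishboliner and A.~Shapira, \emph{Constructing dense grid-free linear $3$-graphs}, Proc. Amer. Math. Soc. \textbf{150} (2022), 69--74.

\bibitem{GJKKL} S.~Glock, F.~Joos, J.~Kim, M.~K\"uhn and L.~Lichev, \emph{Conflict-free hypergraph matchings}, arXiv:2205.05564.

\bibitem{GKLO} S.~Glock, D.~K\"uhn, A.~Lo and D.~Osthus, \emph{On a conjecture of Erd\H os on locally sparse Steiner triple systems}, Combinatorica \textbf{40} (2020), 363--403.

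\bibitem{J} A.~Johansson, \emph{Asymptotic choice number for triangle free graphs}, DIMACS technical report (1996).

\bibitem{Kahn} J.~Kahn, \emph{A linear programming perspective on the Frankl--R\"odl--Pippenger theorem}, Random Structures Algorithms \textbf{8} (1996), 149--157.

\bibitem{KSW} X.~Kong, C.~Shangguan and X.~Wang, \emph{A near-quadratic lower bound for the Brown--Erd\H os--S\'os $(9,6)$-problem}, arXiv:2611.05261.

\bibitem{KSSS} M.~Kwan, A.~Sah, M.~Sawhney and M.~Simkin, \emph{High-girth Steiner triple systems}, Ann. of Math. \textbf{200} (2024), 1059--1156.

\bibitem{LP} L.~Li and L.~Postle, \emph{The chromatic number of triangle-free hypergraphs}, preprint (2022).

\bibitem{MS} A.~Martinsson and R.~Steiner, \emph{Random independent sets in triangle-free graphs}, Forum Math. Sigma \textbf{13} (2025).

\bibitem{PS} N.~Pippenger and J.~Spencer, \emph{Asymptotic behavior of the chromatic index for hypergraphs}, J. Combin. Theory Ser. A \textbf{51} (1989), 24--42.

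\bibitem{Rodl} V.~R\"odl, \emph{On a packing and covering problem}, European J. Combin. \textbf{6} (1985), 69--78.

\bibitem{TF} \emph{On random independent sets and colorings of triangle-free hypergraphs}, arXiv:2612.22631.

\end{thebibliography}

\end{document}
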